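\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,urlcolor=black}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Gm{{\mathbb G}_m}
\def\phi{\varphi}
\def\setminus{\smallsetminus}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

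\title{On the Brauer group of Enriques manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Brauer groups of the known Enriques manifolds. For an Enriques manifold of $K3^{[n]}$-type and index two the Brauer group is $\Z/2\Z$ or trivial, and both cases occur for every odd $n\geq 3$. For a free quotient of a generalized Kummer variety by a natural automorphism it is $(\Z/2\Z)^3$, $\Z/2\Z$ or $\Z/3\Z$. This completes a computation of Frassineti, Rizzo, Tufo and Verni, and corrects it in index three.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \textit{Enriques manifold} is a quotient $T=X/G$ of a compact hyper-K\"ahler manifold $X$ by a non-trivial finite group acting freely. The group $G$ is cyclic, and its order is the \textit{index} of $T$. These higher-dimensional analogues of Enriques surfaces were introduced by Oguiso and Schr\"oer \cite{OS} and by Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNWS}.

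The known examples are of two kinds. In the first, the index is two and $X$ is a moduli space of stable objects on a possibly twisted K3 surface covering an Enriques surface, see \cite{OS,MM}. In the second, $X=\Kum_{n-1}(A)\subset A^{[n]}$ is a generalized Kummer variety and $G$ is generated by a \textit{natural} automorphism. This means that the generator comes from a map $x\mapsto\phi(x)+a$, where $\phi$ is a group automorphism of the abelian surface $A$ and $a\in A[n]$.

The Brauer group of an Enriques surface is $\Z/2\Z$ by Poincar\'e duality. In any dimension $H^2(T,\mathcal O_T)$ vanishes, so that
$$\Br(T)\simeq H^3(T,\Z)_{\tors},$$
but duality no longer determines this group. Frassineti, Rizzo, Tufo and Verni \cite{FRTV} took up the following problem:

\begin{question}\label{que:main}
What are the Brauer groups of the known Enriques manifolds?
\end{question}

They show that $\Br(T)\simeq\Z/2\Z$ when $X$ is the Hilbert scheme of points on the K3 cover of an Enriques surface, and they treat the Kummer quotients of index three with $n$ odd. The other Kummer quotients, including all those of index two and four, were left open. So were the quotients of other moduli spaces, among which Macr\`i and Mongardi \cite{MM} have since found new deformation families.

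We answer Question \ref{que:main}:

\begin{theorem}\label{thm:main}
Let $T=X/G$ be an Enriques manifold of index $d$ and dimension at least four.
\begin{enumerate}[\upshape(i)]
\item Suppose that $X$ is of $K3^{[n]}$-type and $d=2$, and let $H^-\subset H^2(X,\Z)$ be the anti-invariant lattice. Then $\Br(T)=0$ if $H^-\simeq U(2)^{\oplus2}\oplus E_8(-2)$, and $\Br(T)\simeq\Z/2\Z$ otherwise.
\item Suppose that $X=\Kum_{n-1}(A)$ and that $G$ is generated by a natural automorphism with linear part $\phi$. Then the two eigenlines of $\phi$ are tangent to elliptic curves $E,F\subset A$ through the origin, and we are in one of the following cases:
\begin{center}
\vspace{4pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & $2$ & $2$ & $3$ & $4$\\
\hline
$\#(E\cap F)$ & $1$ & $2$ & $1$ & $1$\\
\hline
$\Br(T)$ & $(\Z/2\Z)^3$ & $\Z/2\Z$ & $\Z/3\Z$ & $\Z/2\Z$\\
\hline
\end{tabular}
\vspace{4pt}
\end{center}
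\end{enumerate}
\end{theorem}

By \cite[Thm.\ 1.1]{MM}, part (i) covers all Enriques manifolds of $K3^{[n]}$-type of prime index. Its first alternative has no counterpart for surfaces, but it does occur:

\begin{corollary}\label{cor:trivial}
For every odd $n\geq3$ there is an Enriques manifold of dimension $2n$ with trivial Brauer group.
\end{corollary}

In index three our answer differs from the group $(\Z/3\Z)^2$ stated in \cite{FRTV}. That value is deduced from the vanishing of a differential in the Cartan--Leray spectral sequence of $X\to T$. The argument given for the vanishing uses that the diagonal $A\to A^{(n)}$ is an isomorphism on fundamental groups, whereas it induces multiplication by $n$. We compute the differential in Proposition \ref{prop:kappa}, and it is non-zero whenever the action is free.

As in \cite{FRTV}, the proof goes through the Cartan--Leray spectral sequence. It expresses $\Br(T)$ in terms of the $G$-module $H_2(X,\Z)$ and one class $\kappa$, which generates the image of that differential. For Kummer varieties we first need $H_2(X,\Z)$ to be torsion-free. This is due to Kapfer and Menet \cite{KM} for $n=3$ and to Hartlieb and Verni \cite{HV} for odd $n$, and we prove it for all $n$. We then compute $\kappa$ by pushing it to the abelian surface. For moduli spaces on K3 surfaces we detect $\kappa$ by a correspondence of odd degree when there is a universal family, and by the gerbe of stable objects when there is none.

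We do not classify Enriques manifolds. In particular, the theorem says nothing about $K3^{[n]}$-type in index $2^r\geq4$, about actions in Kummer type that do not deform to natural ones, or about other deformation types. Our computations suggest the following:

\begin{question}
Is the class $\kappa$ non-zero for every Enriques manifold?
\end{question}

\section{Enriques manifolds}

Throughout, $T=X/G$ is an Enriques manifold of index $d$. We fix a generator $g$ of $G$ and put $N\coloneqq 1+g+\dots+g^{d-1}$. By \cite[Sec.\ 2]{OS}, the manifold $T$ is projective, $G$ acts faithfully on $H^0(X,\Omega^2_X)$, and $d$ divides $\chi(\mathcal O_X)=\frac12\dim X+1$. Homology is taken with integer coefficients, and a subscript $G$ denotes coinvariants.

\subsection{The class \texorpdfstring{$\kappa$}{kappa}}
Let $C$ be a chain complex of $G$-modules in non-negative degrees, with $H_0(C)=\Z$ the trivial module and $H_1(C)=0$. Choose $x\in C_0$ of degree one, and then $\gamma\in C_1$ and $c\in C_2$ with
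$$\partial\gamma=(g-1)x,\qquad \partial c=N\gamma.$$
The chain $(g-1)c$ is a cycle, and we denote its class by
$$\kappa(C)\in H_2(C)_G.$$
Changing $c$ by a cycle, $\gamma$ by a boundary or $x$ by a boundary does not affect this class. Hence it is preserved by equivariant chain maps inducing the identity on $H_0$. Since $N(g-1)=0$, we have $d\cdot\kappa(C)=0$. We write $\kappa$ for the class attached to the singular chains of $X$.

The following is the homological form of the exact sequences in \cite[Sec.\ 3]{FRTV}.

\begin{proposition}\label{prop:CL}
The group $\Br(T)$ is the Pontryagin dual of $(H_2(X)_G)_{\tors}/\langle\kappa\rangle$. Moreover, $\kappa=0$ if and only if $H_3(T)\to H_3(G)$ is surjective.
\end{proposition}
\begin{proof}
As $H_1(X)=0$, the Cartan--Leray spectral sequence \cite[Ch.\ VII, \S7]{Brown} gives an exact sequence
$$H_3(T)\to H_3(G)\xrightarrow{d^3}H_2(X)_G\to H_2(T)\to H_2(G)=0.$$
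Compute it with the periodic resolution of $\Z$, whose differentials are $g-1,N,g-1,\dots$. The construction of $\kappa$ is then, up to sign, the definition of $d^3$ on the generator of $H_3(G)\simeq\Z/d\Z$. Thus $H_2(T)\simeq H_2(X)_G/\langle\kappa\rangle$. Finally, $\kappa$ is torsion and $H^3(T,\Z)_{\tors}$ is dual to $H_2(T)_{\tors}$.
\end{proof}

\subsection{Two ways to detect \texorpdfstring{$\kappa$}{kappa} for involutions}
In this subsection $G=\Z/2\Z$. The first criterion compares $T$ with an Enriques surface. For Hilbert schemes such a comparison is made in \cite[Sec.\ 3]{FRTV}.

\begin{lemma}\label{lem:transfer}
Suppose that $b_3(X)=0$. Let $S$ be a K3 surface with a free action of $G$, and consider the $S$-bundle $q\colon W\coloneqq(X\times S)/G\to T$. If some $\xi\in H^4(W,\Z)$ has odd degree on the fibres of $q$, then $\kappa\neq0$.
\end{lemma}
\begin{proof}
Let $u$ generate $H^4(G,\Z)\simeq\Z/2\Z$, and let $u_T\in H^4(T,\Z)$ be its pull-back. The class $u$ dies in $H^4(S/G,\Z)\simeq\Z$, and hence on $W$. Therefore $q^*u_T=0$, and the projection formula gives
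$$u_T=(q_*\xi)\cdot u_T=q_*(\xi\cdot q^*u_T)=0.$$
Since $b_3(T)=0$, the Bockstein map $H^3(T,\Q/\Z)\to H^4(T,\Z)$ is injective. So $H^3(G,\Q/\Z)\to H^3(T,\Q/\Z)$ is zero. Dually, $H_3(T)\to H_3(G)$ is zero, and we apply Proposition \ref{prop:CL}.
\end{proof}

For the second criterion, let $Z$ be a connected smooth projective variety with an involution $\iota$, and let $\mathcal G$ be a $\Gm$-gerbe on $Z$. Let $\Phi\colon\mathcal G\to\mathcal G$ be an equivalence of $\Gm$-gerbes covering $\iota$, and suppose there is an isomorphism $\theta\colon\Phi^2\to\id$. The two resulting isomorphisms $\Phi^3\to\Phi$ differ by a constant:
$$\Phi\theta=\varepsilon\cdot\theta\Phi,\qquad\varepsilon\in\C^*.$$
As $\theta$ is unique up to a scalar, $\varepsilon$ does not depend on it. This is the usual obstruction in $H^3(G,\C^*)$ to a categorical group action, cf.\ \cite{BO}.

\begin{lemma}\label{lem:gerbe}
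In this situation the following hold.
\begin{enumerate}[\upshape(i)]
\item If $\iota$ is free and $\varepsilon=1$, then $[\mathcal G]\in\Br(Z)$ is pulled back from $\Br(Z/\iota)$.
\item If $\iota$ has a fixed point, then $\varepsilon=1$.
\item If $(Z,\iota)=(X,g)$ and $\kappa=0$, then $\varepsilon=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\varepsilon=1$, then $(\Phi,\theta)$ is an action of $G$ on $\mathcal G$. When $\iota$ is free, the quotient is a $\Gm$-gerbe on $Z/\iota$ that pulls back to $\mathcal G$. This proves (i).

In (ii) and (iii) there is a continuous map $\mathbb S^3\to Z$ that is equivariant for the antipodal involution of the sphere. In (ii) we take a constant map. In (iii) we choose $x$, $\gamma$ and $c$ to be a point, a path and a disc. Together with their translates they form an equivariant map $\mathbb S^2\to X$ of class $\pm(g-1)c$. As $\kappa=0$, we can modify $c$ by an element of $\pi_2(X)=H_2(X)$ so that this map is null-homotopic. It then extends to one hemisphere of $\mathbb S^3$, and to the other by symmetry.

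Pull $\mathcal G$ back to $\mathbb S^3$, as a gerbe banded by continuous $\C^*$-valued functions. Its class in $H^3(\mathbb S^3,\Z)$ is torsion, so it has a global object $y$. As $H^2(\mathbb S^3,\Z)=0$, there is an isomorphism $\psi\colon\Phi y\to y$. Write $\theta_y=f\cdot(\psi\circ\Phi\psi)$ with $f\colon\mathbb S^3\to\C^*$. Applying $\Phi$, and using the naturality of $\theta$, we find
$$\Phi(\theta_y)=f(-p)\cdot(\Phi\psi\circ\Phi^2\psi),\qquad\theta_{\Phi y}=f(p)\cdot(\Phi\psi\circ\Phi^2\psi)$$
at $p\in\mathbb S^3$. Hence $f(-p)=\varepsilon f(p)$. Write $f=\exp h$. The function $h(-p)-h(p)$ is constant and odd, so it vanishes and $\varepsilon=1$.
\end{proof}

\section{Quotients of generalized Kummer varieties}

In this section $X=\Kum_{n-1}(A)$ with $n\geq3$, and $g$ is induced by $x\mapsto\phi(x)+a$. We also write $g$ for this automorphism of $A$. It has order $d$, because natural automorphisms act faithfully on $X$. Note that $d$ divides $n$.

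\subsection{Some notation}\label{sec:notation}
Write $A=L_\R/L$, so that $H_2(A)=\wedge^2L$. Let $K\subset A^n$ be the kernel of the summation map, and let $X\to K/\mathfrak S_n$ be the Hilbert--Chow morphism. Its exceptional divisor $D$ is irreducible, its class is $2\delta$ for some $\delta\in H^2(X,\Z)$, and $b_2(X)=7$, see \cite{Bea83,KM}.

The map $|\mathrm{Sing}(K)|\to K$ is an $\mathfrak S_n$-equivariant homotopy equivalence. Hence the map of singular chains $C_*(K)_{\mathfrak S_n}\to C_*(K/\mathfrak S_n)$ is a quasi-isomorphism. The sum of the $n$ projections is a $G$-equivariant chain map
$$\tr\colon C_*(K)_{\mathfrak S_n}\to C_*(A),$$
and it induces
$$\rho\colon H_2(X)\to H_2(K/\mathfrak S_n)\to\wedge^2L.$$

Choose a lift $\tilde a\in L_\Q$ of $a$ and put
$$p_k\coloneqq\tilde a+\phi\tilde a+\dots+\phi^{k-1}\tilde a,\qquad m\coloneqq p_d=N\tilde a,\qquad\ell\coloneqq n\tilde a-\tfrac ndm.$$
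Here and below $G$ acts on $L$ through $\phi$. The point $p_k$ lifts $g^k(0)$, so $m\in L$. Setting $L_0\coloneqq\ker(\phi-1)$ and $L_1\coloneqq\ker N$ inside $L$, we have $m\in L_0$ and $\ell\in L_1$.

\subsection{The second homology group}

\begin{proposition}\label{prop:H2}
The map $(\rho,\delta)\colon H_2(X)\to\wedge^2L\oplus\Z$ is an isomorphism of $G$-modules.
\end{proposition}

Modulo torsion this is well known. As in \cite{KM,HV}, we turn the question of torsion into one of group cohomology by removing diagonals. The computation that follows is a form of the ``presentation by conjugation'' of extended affine Weyl groups, cf.\ \cite{Azam}.

\begin{proof}
The map is clearly equivariant. For $l,l'\in L$, a general translate of the torus
$$(s,t)\mapsto(sl,\,tl'-sl,\,-tl',\,0,\dots,0)\in K$$
avoids the diagonals, and $\rho$ sends its class to $-l\wedge l'$. A general fibre of $D\to K/\mathfrak S_n$ is sent to $(0,-1)$. So the map is surjective. Since $b_2(X)=7$, it remains to show that $H_2(X)$ is torsion-free. Equivalently, $H^2(X,\mu)=\Hom(H_2(X),\mu)$ must be divisible, where $\mu\simeq\Q/\Z$ is the group of roots of unity.

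Let $V\subset L_\R^n$ and $M\subset L^n$ be the subgroups of elements of sum zero, and put $\Gamma\coloneqq M\rtimes\mathfrak S_n$. For $i\neq j$ and $l\in L$, let $s_{ij}(l)\in\Gamma$ be the transposition $(ij)$ followed by the translation by $l(e_i-e_j)$. It is an involution with fixed locus $\{x_i-x_j=l\}$. For $y\in M$ we have
\begin{equation}\label{eq:conj}
y\,s_{ij}(0)\,y^{-1}=s_{ij}(y_i-y_j).
\end{equation}
As $n\geq3$, the $s_{ij}(l)$ form a single conjugacy class.

Their fixed loci form a locally finite arrangement of real codimension four, so its complement $V^\circ$ is $2$-connected. The group $\Gamma$ acts freely on $V^\circ$ with quotient $X\setminus D$. The Cartan--Leray spectral sequence gives $H^2(X\setminus D,\mu)\simeq H^2(\Gamma,\mu)$. Since $D$ is irreducible, we obtain an exact sequence
\begin{equation}\label{eq:gysin}
\mu\to H^2(X,\mu)\to H^2(\Gamma,\mu).
\end{equation}
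Fix $\alpha\in H^2(X,\mu)$, and let $\widetilde\Gamma$ be the associated central extension of $\Gamma$ by $\mu$.

\begin{claim*}
If $z\in\Gamma$ commutes with $\tau\coloneqq s_{12}(0)$, then the lifts of $z$ and $\tau$ to $\widetilde\Gamma$ commute.
\end{claim*}
\begin{proof}[Proof of the Claim]
The points of $V^\tau$ with stabilizer $\langle\tau\rangle$ form a connected set that is preserved by $z$. Choose a path $v_t$ in this set with $v_1=zv_0$. Choose also a path of small non-zero vectors $\nu_t$ in the $(-1)$-eigenspace of $\tau$ with $\nu_1=dz(\nu_0)$. The formula
$$(t,s)\mapsto v_t+r\,e^{\pi is}\nu_t,\qquad t,s\in[0,1],$$
defines a torus in $X\setminus D$ for each $0<r\leq1$. Its two circles represent $z$ and $\tau$, so up to inversion the commutator of the lifts is the value of $\alpha$ on this torus.

Over a neighbourhood of $v_t$, the manifold $X$ is the quotient by $\tau$ of the blow-up of $V$ along $V^\tau$. Hence the family of tori extends continuously to $r=0$, where it no longer depends on $s$. The torus therefore bounds a solid torus in $X$, and the value of $\alpha$ on it is trivial.
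\end{proof}

As $\mu$ is divisible, $\tau$ has a lift of order two. By the Claim, the conjugacy class of this lift contains exactly one lift $\tilde s_{ij}(l)$ of each $s_{ij}(l)$. Put
$$\tilde s_{ij}\coloneqq\tilde s_{ij}(0),\qquad u_{ij}(l)\coloneqq\tilde s_{ij}(l)\,\tilde s_{ij}.$$
The element $u_{ij}(l)=u_{ji}(-l)$ lifts $l(e_i-e_j)$, and conjugation by a lift of a permutation permutes its indices. By \eqref{eq:conj}, every lift $\tilde y$ of an element $y\in M$ satisfies
\begin{equation}\label{eq:u}
\tilde y=u_{ij}(y_i-y_j)\cdot\tilde s_{ij}\,\tilde y\,\tilde s_{ij}.
\end{equation}
Let $i,j,k$ be distinct. Applying \eqref{eq:u} to $\tilde y=u_{ik}(l)$, once for the pair $(i,j)$ and once for $(j,k)$, gives
\begin{equation}\label{eq:uu}
u_{ik}(l)=u_{ij}(l)\,u_{jk}(l)=u_{jk}(l)\,u_{ij}(l).
\end{equation}
Hence the bilinear form $\omega_\alpha(l,l')\coloneqq[u_{12}(l),u_{23}(l')]$ is alternating. This defines a homomorphism
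$$\omega\colon H^2(X,\mu)\to\Hom(\wedge^2L,\mu)\simeq\mu^6.$$

Suppose that $\omega_\alpha$ is trivial. We show that $\widetilde\Gamma$ splits. By symmetry, $u_{ij}(l)$ commutes with all $u_{jk}(l')$ and $u_{ki}(l')$ for $k\neq i,j$. The images of the latter generate $M$, so the preimage of $M$ is abelian. Now \eqref{eq:u} shows that each $u_{ij}$ is a homomorphism. By \eqref{eq:uu}, the $u_{ij}$ combine to a homomorphic section over $M$, which is $\mathfrak S_n$-equivariant. The $\tilde s_{i,i+1}$ satisfy the Coxeter relations, because our lifts have order two and are compatible with conjugation. So $\widetilde\Gamma$ splits.

By \eqref{eq:gysin}, the kernel of $\omega$ is thus a quotient of $\mu$. As $H^2(X,\mu)$ contains $\mu^7$, comparing coranks shows that $\omega$ is surjective. So $H^2(X,\mu)$ is an extension of divisible groups, and is divisible.
\end{proof}

\subsection{Computation of \texorpdfstring{$\kappa$}{kappa}}

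\begin{proposition}\label{prop:kappa}
We have $\kappa=(\ell\wedge m,\,0)$ in $H_2(X)_G\simeq(\wedge^2L)_G\oplus\Z$.
\end{proposition}
\begin{proof}
The second component vanishes because $\kappa$ is torsion. The space $K/\mathfrak S_n$ is simply connected, so we may compute $\rho(\kappa)$ in the complex $C_*(K)_{\mathfrak S_n}$. Take for $x$ the origin of $K$, and for $\gamma$ the path
$$t\mapsto(t\tilde a,\dots,t\tilde a,\,t(1-n)\tilde a),$$
which ends at $gx=(a,\dots,a)$. Then $\rho(\kappa)$ is the class of $(g-1)\tr(c)$. Since we work in coinvariants, we may replace $\tr(c)$ by any $2$-chain $c'$ in $A$ with boundary $N\tr(\gamma)$.

We use affine chains. Write $[p,q]$ for the image in $A$ of a segment in $L_\R$. Define the \textit{area} of a triangle $(p,q,r)$ to be $\frac12(q-p)\wedge(r-p)\in\wedge^2L_\R$, and extend this additively. Integrating constant $2$-forms shows that the area of a cycle is its homology class. We write $B\sim_wB'$ if $B-B'$ bounds an affine chain of area $w$. Put
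$$w\coloneqq\frac12\sum_{k=0}^{d-1}p_k\wedge p_{k+1}=\frac12\sum_{k=0}^{d-1}p_k\wedge\phi^k\tilde a.$$

Since $n\tilde a\in L$, we have $\tr(\gamma)\sim_0n[0,\tilde a]-[0,n\tilde a]$. Hence
$$N\tr(\gamma)\sim_0n\sum_k[p_k,p_{k+1}]-\sum_k[p_k,\,p_k+n\phi^k\tilde a],$$
where $k$ runs from $0$ to $d-1$. Coning off from the origin gives $\sum_k[p_k,p_{k+1}]\sim_w[0,m]$. The terms of the second sum are closed loops. Sliding the $k$-th loop to the origin sweeps out the area $p_k\wedge n\phi^k\tilde a$. Using that $np_k$ and $m$ lie in $L$, we get
$$\sum_k[p_k,\,p_k+n\phi^k\tilde a]\sim_{2nw}\sum_k[0,n\phi^k\tilde a]=\sum_k[np_k,np_{k+1}]\sim_{n^2w}[0,nm]\sim_0n[0,m].$$
So we can choose $c'$ of area $(n-2n-n^2)w=-n(n+1)w$.

From $\phi p_k=p_{k+1}-\tilde a$ we obtain
$$2\phi w=\sum_{k=1}^d(p_k-\tilde a)\wedge\phi^k\tilde a=2w+m\wedge\tilde a-\tilde a\wedge m,$$
that is, $(\phi-1)w=-\tilde a\wedge m$. The class of $(g-1)c'$ is therefore
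$$n(n+1)\,\tilde a\wedge m=(n+1)\,\ell\wedge m.$$
Finally $N(\ell\wedge m)=0$, so $\ell\wedge m$ is killed by $d$, and hence by $n$, in the coinvariants.
\end{proof}

\subsection{Free actions}
So far the computations have not used that the action is free, beyond the divisibility of $n$ by $d$. We now express freeness in terms of $\ell$ and $m$, compare \cite[Sec.\ 6]{OS}.

\begin{lemma}\label{lem:free}
The group $G$ acts freely on $A$, the eigenvalues of $\phi$ are $1$ and a primitive $d$-th root of unity, and
$$m\notin NL,\qquad\ell\notin(\phi-1)L.$$
\end{lemma}
\begin{proof}
Suppose that a non-trivial element of $G$ fixes $x\in A$. As its translation part is $n$-torsion, it also fixes $y\coloneqq(1-n)x$. The cycle $(n-1)[x]+[y]$ has sum zero. Using monomial ideals in eigencoordinates, we see that it underlies an invariant subscheme, which is impossible. So $G$ acts freely on $A$, and $1$ is an eigenvalue of $\phi$. The other eigenvalue gives the action on the symplectic form.

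If $m=Nl$ with $l\in L$, then $\tilde a-l$ lies in $\ker N_\R=(\phi-1)L_\R$, and $g$ has a fixed point on $A$. Thus $m\notin NL$.

Put $s\coloneqq p_0+\dots+p_{d-1}$. The orbit of a point $x\in A$ has sum $Nx+s$. An invariant subscheme of length $n$ consists of $n/d$ orbits counted with multiplicity, and every such cycle underlies an invariant subscheme. So $g$ has a fixed point on $X$ if and only if $\frac nds\in L+L_{0,\R}$. Now $(\phi-1)s=m-d\tilde a$, that is, $(\phi-1)\frac nds=-\ell$. The condition is therefore equivalent to $\ell\in(\phi-1)L$.
\end{proof}

In particular $L_0$ and $L_1$ have rank two and $d\in\{2,3,4,6\}$. The curves in Theorem \ref{thm:main} are $F\coloneqq L_{0,\R}/L_0$ and $E\coloneqq L_{1,\R}/L_1$, and $\#(E\cap F)=[L:L_0\oplus L_1]$.

\begin{proposition}\label{prop:kummer}
We have $\kappa\neq0$, and we are in one of the following cases:
\begin{center}
\vspace{4pt}
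\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & $2$ & $2$ & $3$ & $4$\\
\hline
$\#(E\cap F)$ & $1$ & $2$ & $1$ & $1$\\
\hline
$(H_2(X)_G)_{\tors}$ & $(\Z/2\Z)^4$ & $(\Z/2\Z)^2$ & $(\Z/3\Z)^2$ & $(\Z/2\Z)^2$\\
\hline
\end{tabular}
\vspace{4pt}
\end{center}
\end{proposition}
\begin{proof}
The map $\phi-1$ identifies $L/(L_0\oplus L_1)$ with $(\phi-1)L/(\phi-1)L_1$. Hence
$$\#(E\cap F)\cdot[L_1:(\phi-1)L]=[L_1:(\phi-1)L_1],$$
and the right-hand side is $4,3,2,1$ for $d=2,3,4,6$. The second factor on the left exceeds one by Lemma \ref{lem:free}. This leaves the four listed cases.

Suppose that $L=L_0\oplus L_1$, and let $p$ be the prime dividing $d$. As $G$ acts trivially on $\wedge^2L_0$ and $\wedge^2L_1$, we have
$$((\wedge^2L)_G)_{\tors}\simeq L_1/(\phi-1)L_1\otimes_{\mathbb F_p}L_0/pL_0,$$
which is the group in the table. By Proposition \ref{prop:kappa}, the class $\kappa$ corresponds to $\ell\otimes m$. The first factor is non-zero by Lemma \ref{lem:free}. For $d=2,3$ so is the second, because $NL=pL_0$. For $d=4$ we apply the lemma to $g^2$, which has the same $m$, and get $m\notin(1+\phi^2)L=2L_0$.

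In the remaining case $d=2$, and $L$ has a basis $l_+,l_-,l_1,l_2$ with $\phi l_\pm=\pm l_\pm$ and $\phi l_1=l_2$. Then $\wedge^2L$ is the sum of two free $\Z[G]$-modules and two sign modules, the latter spanned by $l_+\wedge l_-$ and $l_1\wedge l_2$. So the torsion of its coinvariants is $(\Z/2\Z)^2$. By Lemma \ref{lem:free}, the coefficients of $l_+$ in $m$ and of $l_-$ in $\ell$ are odd. Hence the coefficient of $l_+\wedge l_-$ in $\ell\wedge m$ is odd, and $\kappa\neq0$.
\end{proof}

The three cases with $A=E\times F$ are those listed in \cite{FRTV}. The other one occurs for every even $n$: take $\tilde a=\frac12l_++\frac1nl_-$ and use the fixed point criterion in the proof of Lemma \ref{lem:free}.

\section{Quotients of manifolds of \texorpdfstring{$K3^{[n]}$}{K3[n]}-type}

In this section $X$ is of $K3^{[n]}$-type with $n\geq2$, and $d=2$. In particular $n$ is odd. The odd Betti numbers of $X$ vanish, and its cohomology is torsion-free by \cite{Markman}.

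\subsection{Reduction to moduli spaces}\label{sec:reduction}
By \cite[Thm.\ 1.1(b), Lem.\ 3.3]{MM}, the pair $(X,g)$ deforms to one of the following form.
\begin{enumerate}[(a)]
\item There are a K3 surface $S$ with a free involution $\iota$, a class $\beta\in\Br(S)$ with $\iota^*\beta=\beta$, and an autoequivalence $\Phi$ of $\mathrm D^b(S,\beta)$ induced by $\iota$ with $\Phi^2\simeq\id$. Thus $\Phi$ is pull-back by $\iota$ followed by tensoring with a twisted line bundle.
\item We have $X=M_\sigma(v)$, and $g$ is induced by $\Phi$. Here $v$ is a primitive $\Phi$-invariant Mukai vector, and $\sigma\in\Stab^\dagger(S,\beta)$ is $v$-generic and $\Phi$-invariant.
\item We have $\NS(X)=H^2(X,\Z)^G$.
\end{enumerate}
Both $\Br(T)$ and $H^-$ are deformation invariants, so we assume (a)--(c) from now on. Let $\pi\colon S\to Y$ be the quotient by $\iota$.

Let $\Lambda$ be the twisted Mukai lattice \cite{HS}. It is the lattice $H^*(S,\Z)$, whose $(2,0)$-part is $\exp(B)H^{2,0}(S)$ for a lift $B\in H^2(S,\Q)$ of $\beta$. We are free to change $B$ by elements of $H^2(S,\Z)+\NS(S)_\Q$. The Mukai homomorphism is a $G$-equivariant Hodge isometry $v^\perp\simeq H^2(X,\Z)$, see \cite{Yoshioka,BM}. As $\Lambda$ is unimodular, this gives
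\begin{equation}\label{eq:mukai}
H_2(X)_G\simeq\Lambda_G/\langle v\rangle.
\end{equation}
Moreover, $H^-$ is the anti-invariant part of $\Lambda$, and (c) says that $\Lambda^{1,1}=\Lambda^G$. Looking at sheaves supported on curves, we deduce that $\iota$ acts trivially on $\NS(S)$.

Put $P\coloneqq U\oplus E_8(-1)$. By \cite[Ch.\ VIII, \S19]{BHPV} we can write
$$H^2(S,\Z)=U\oplus P\oplus P,\qquad\iota^*(u,x,y)=(-u,y,x).$$
Then $\NS(S)\simeq P(2)$ is the diagonal in $P\oplus P$. Let $e,f$ be the standard basis of the first summand $U$.

\begin{lemma}\label{lem:b}
We can choose $B=b/2$ with $b\in\{0,e,f,e+f\}$, and $b$ is determined by $\beta$. For this choice, $g$ acts on $\Lambda$ as $\exp(b)\circ\iota^*$. If $b\neq0$, then $\Lambda$ is a free $\Z[G]$-module.
\end{lemma}
\begin{proof}
Subtracting an element of $\NS(S)_\Q$, we may take $B$ anti-invariant. The involutions $g$ of $\Lambda_\Q$ and $\iota^*$ of $H^*(S,\Q)$ are $+1$ on the rational $(1,1)$-classes and $-1$ on their orthogonal complement. So the Hodge isometry $\exp(B)$ intertwines them, and
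$$g=\exp(B)\,\iota^*\exp(-B)=\exp(2B)\,\iota^*.$$
Applying $g$ to $(1,0,0)$ shows that $2B$ is integral, say $2B=(u,x,-x)$. Then $B\equiv u/2$ modulo $H^2(S,\Z)+\NS(S)_\Q$, and the class of $u/2$ depends exactly on $u$ modulo $2U$. The formula for $g$ applies to this new anti-invariant lift as well.

Thus $\Lambda$ is the sum of the free $\Z[G]$-module $P\oplus P$ and of $H^0\oplus U\oplus H^4$, on which
\begin{equation}\label{eq:action}
g(r,u,s)=\bigl(r,\ rb-u,\ s-b\cdot u+\tfrac12rb^2\bigr).
\end{equation}
Every $\Z[G]$-lattice is a sum of trivial, sign and free modules, and the number of copies of $\Z[G]$ is the rank of $g-1$ modulo two. For $b\neq0$ this rank is two on the lattice \eqref{eq:action}, which is therefore free.
\end{proof}

The rest of this section proves the following. We do not need to decide whether the last column occurs.

\begin{proposition}\label{prop:k3}
Depending on $b$, we have:
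\begin{center}
\vspace{4pt}
\begin{tabular}{|c|c|c|c|}
\hline
$b$ & $0$ & $e$ or $f$ & $e+f$\\
\hline
$H^-$ & $U\oplus P(2)$ & $U(2)\oplus P(2)$ & $\langle2\rangle\oplus\langle-2\rangle\oplus P(2)$\\
\hline
$(H_2(X)_G)_{\tors}$ & $(\Z/2\Z)^2$ & $\Z/2\Z$ & $\Z/2\Z$\\
\hline
$\kappa$ & $\neq0$ & $\neq0$ & $0$\\
\hline
\end{tabular}
\vspace{4pt}
\end{center}
\end{proposition}

The row for $H^-$ is immediate: the anti-invariant part of \eqref{eq:action} is isometric to the lattice of all $u\in U$ with $b\cdot u$ even.

\subsection{Proof of Proposition \ref{prop:k3}: the case \texorpdfstring{$b=0$}{b=0}}
Here $\beta=0$. An invariant line bundle on $S$ with trivial square is trivial, so $\Phi=\iota^*$. Write $v=(r,\pi^*c_0,s)$.

\begin{lemma}\label{lem:parity}
The integer $r+s$ is odd.
\end{lemma}
\begin{proof}
Otherwise $v_0\coloneqq(r,c_0,s/2)$ is a primitive Mukai vector on $Y$, with $\pi^*v_0=v$ and $v_0^2=n-1>0$. We use two known results. First, since $S$ has Picard rank ten, $\Stab^\dagger(S)$ is identified with $\Stab^\dagger(Y)$ in such a way that semistable objects on $Y$ pull back to semistable objects \cite{MMS}. Second, for a generic stability condition in $\Stab^\dagger(Y)$, every primitive Mukai vector of positive square is represented by a stable object \cite[Sec.\ 3]{NY}. After moving $\sigma$ inside its chamber, the pull-back of such an object of class $v_0$ is a fixed point of $g$. This is a contradiction.
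\end{proof}

We have
$$\Lambda_G=H^0\oplus P\oplus H^4\oplus U/2U,$$
and $v$ maps to $(r,2c_0,s,0)$. As $v$ is primitive and $r+s$ is odd, $(r,2c_0,s)$ is primitive. By \eqref{eq:mukai}, the torsion of $H_2(X)_G$ is $U/2U\simeq(\Z/2\Z)^2$.

The same primitivity gives $(v,\Lambda^{1,1})=\Z$. So there is a universal complex $\mathcal E$ on $X\times S$, and $(g\times\iota)^*\mathcal E\simeq\mathcal E\otimes\mathcal L$ for some $\mathcal L\in\Pic(X)$. Let $\lambda$ be the determinant of the derived push-forward of $\mathcal E$ to $X$. This push-forward has rank $r+s$, so
$$g^*\lambda\simeq\lambda\otimes\mathcal L^{r+s}.$$
The group $\Pic(X)$ is torsion-free, and $g$ acts trivially on it by (c). Hence $\mathcal L$ is trivial.

The complex $\mathcal E$ is thus simple and invariant. As $H^2(G,\C^*)=0$, it descends to a complex on $(X\times S)/G$, see \cite{Ploog}. The second Chern class of the descended complex has degree
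$$\tfrac12(\pi^*c_0)^2+r-s=c_0^2+r-s$$
on the fibres over $T$. This number is odd, so $\kappa\neq0$ by Lemma \ref{lem:transfer}.\qed

\subsection{Proof of Proposition \ref{prop:k3}: the case \texorpdfstring{$b\neq0$}{b non-zero}}
Since $\Lambda$ is free over $\Z[G]$, the norm is an isomorphism $\Lambda_G\to\Lambda^G$. So $v=Nw$ for a primitive element $w$ of the lattice $\Lambda_G$, and the image of $v$ in $\Lambda_G$ is $2w$. By \eqref{eq:mukai}, the torsion of $H_2(X)_G$ is $\Z/2\Z$.

To determine $\kappa$ we use two $\Gm$-gerbes: the stack $\mathcal M\to X$ of stable objects of class $v$, and the stack of $\beta$-twisted skyscraper sheaves over $S$. The class of the latter is $\beta$, which is $2$-torsion. The functor $\Phi$ acts on both. They have the same constant $\varepsilon$, namely that of an isomorphism of functors $\Phi^2\simeq\id$.

\begin{lemma}\label{lem:eps}
We have $\varepsilon=1$ if $b=e+f$, and $\varepsilon\neq1$ if $b\in\{e,f\}$.
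\end{lemma}
\begin{proof}
We first recall from \cite{Bea09} that the non-zero element of $\Br(Y)$ pulls back to the class with $b=e+f$. Indeed, it comes from a class $y\in H^2(Y,\Z/2\Z)$ that has no integral lift. The classes with an integral lift form the orthogonal complement of $K_Y$, so Wu's formula gives $y^2=y\cdot K_Y\neq0$. The Pontryagin square of $\pi^*y$ is therefore $2$ modulo $4$. Being invariant, $\pi^*y$ has the form $(u,x,x)$, and this forces $u\equiv e+f$ modulo two.

If $\varepsilon=1$, then $\beta$ comes from $Y$ by Lemma \ref{lem:gerbe}(i), so $b\notin\{e,f\}$. Conversely, if $b=e+f$, then descent to $Y$ provides a functor $\Phi'$ as in (a) with constant $1$. The functors $\Phi$ and $\Phi'$ differ by a line bundle on $S$. Since both square to the identity and $\iota$ acts trivially on $\Pic(S)$, this line bundle has trivial square. So $\Phi\simeq\Phi'$.
\end{proof}

If $b\in\{e,f\}$, then Lemma \ref{lem:gerbe}(iii) applied to $\mathcal M$ gives $\kappa\neq0$.

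Let $b=e+f$. By Lemma \ref{lem:gerbe}(i), the class $[\mathcal M]$ comes from $\Br(T)$. We claim that it is non-zero. Otherwise there is a universal complex on $X\times S$, twisted only along $S$. Taking first Chern classes of the induced map on topological $K$-theory extends the Mukai isomorphism $v^\perp\to H^2(X,\Z)$ to a morphism of Hodge structures $\Lambda\to H^2(X,\Z)$. Its kernel is a complement to $v^\perp$ and a Hodge substructure of rank one. So it is spanned by some $w'\in\Lambda^{1,1}$ with $(v,w')=1$. This is impossible, since $\Lambda^{1,1}=\Lambda^G=N\Lambda$ and $(v,N\Lambda)\subset2\Z$.

Hence $\Br(T)\neq0$, and $\kappa=0$ by Proposition \ref{prop:CL}.\qed

\section{Conclusion}

It remains to assemble the two computations.

\begin{theorem*}[Theorem \ref{thm:main}]
In case \textup{(i)}, the group $\Br(T)$ is trivial if $H^-\simeq U(2)^{\oplus2}\oplus E_8(-2)$, and is $\Z/2\Z$ otherwise. In case \textup{(ii)}, the pair $(d,\#(E\cap F))$ is $(2,1)$, $(2,2)$, $(3,1)$ or $(4,1)$, and $\Br(T)$ is $(\Z/2\Z)^3$, $\Z/2\Z$, $\Z/3\Z$ or $\Z/2\Z$, respectively.
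\end{theorem*}
\begin{proof}
By Proposition \ref{prop:CL}, the Brauer group is dual to $(H_2(X)_G)_{\tors}/\langle\kappa\rangle$.

For (i), this quotient is $\Z/2\Z$, $0$ and $\Z/2\Z$ in the three columns of Proposition \ref{prop:k3}. In the middle column $H^-\simeq U(2)^{\oplus2}\oplus E_8(-2)$, and all squares in this lattice are divisible by four. In the other two columns $H^-$ contains a vector of square two.

For (ii), each group in Proposition \ref{prop:kummer} is elementary abelian and $\kappa\neq0$, so passing to the quotient lowers the rank by one.
\end{proof}

We finish with the examples announced in the introduction, which are instances of the construction in \cite[Sec.\ 4]{MM}.

\begin{proof}[Proof of Corollary \ref{cor:trivial}]
Let $S$ be the K3 cover of a very general Enriques surface, so that $\NS(S)=P(2)$. Let $\beta$ be the Brauer class of $B=e/2$. Since $B-\iota^*B=e$ is integral, $\iota$ induces an autoequivalence $\Phi$ of $\mathrm D^b(S,\beta)$ that acts on $\Lambda$ as $\exp(e)\circ\iota^*$, see \cite{HS}. Its square is tensoring with a line bundle and acts trivially on $\Lambda$, so $\Phi^2\simeq\id$.

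The functor $\Phi$ acts trivially on $\Lambda^{1,1}$ and permutes the skyscraper sheaves. It therefore fixes every geometric stability condition. As $n$ is odd, there is $h\in P(2)$ with $h^2=2n-2$. Put $v\coloneqq(0,h,1)$, and let $X\coloneqq M_\sigma(v)$ for a $v$-generic geometric stability condition $\sigma$. Then $\Phi$ induces an involution $g$ of $X$, and conditions (a)--(c) of Section \ref{sec:reduction} hold.

Lemma \ref{lem:eps} concerns only $(S,\beta,\Phi)$, and it gives $\varepsilon\neq1$. By Lemma \ref{lem:gerbe}(ii) applied to $\mathcal M$, the involution $g$ has no fixed points. So $T=X/\langle g\rangle$ is an Enriques manifold of dimension $2n$ with $b=e$, and $\Br(T)=0$ by Propositions \ref{prop:CL} and \ref{prop:k3}.
\end{proof}

\end{document}
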